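\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\impl}{\mathrm{impl}}
\newcommand{\expl}{\mathrm{expl}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

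\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Inverting symplectic implosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that holomorphic symplectic implosion becomes an equivalence once the Gelfand--Graev action of the Weyl group is taken into account. Let $G$ be a connected reductive group with no odd special orthogonal direct factor, with maximal torus $H$ and Weyl group $W$. Affine Hamiltonian $G$-varieties with symplectic singularities which are free in codimension one are equivalent to Hamiltonian $(H\rtimes W)$-varieties satisfying a fixed point condition over the root hyperplanes. The inverse functor is an equivariant Hilbert scheme. We deduce a transfer of Hamiltonian varieties to endoscopic groups and to groups with the dual root system. We also prove the equivalence for group-valued moment maps.
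\end{abstract}

\maketitle

\section*{Introduction}

This paper shows how to recover a Hamiltonian variety from its symplectic implosion and determines which torus actions arise as implosions.

\subsection*{Symplectic implosion}

Guillemin, Jeffrey and Sjamaar \cite{GJS} invented implosion in order to replace a Hamiltonian action of a compact group by an action of its maximal torus. The holomorphic version is due to Dancer, Kirwan and Swann \cite{DKS}. Let $G$ be a complex reductive group with Borel subgroup $B=HN$, and let $Q$ be the affinization of $T^*(G/N)$. The implosion of a Hamiltonian $G$-variety $X$ is obtained by Hamiltonian reduction of $X\times\overline{Q}$ with respect to $G$. It is a Hamiltonian $H$-variety.

Safronov \cite{Saf} identified a stack version of this operation with composition with the Grothendieck--Springer correspondence, which he proved to be Lagrangian. The same correspondence read in the other direction gives a \emph{dual implosion}. He showed that the correspondence is not invertible and that reductions of the implosion at singular values differ from reductions of $X$.

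Two basic questions about implosion as a method of abelianization are left open by these results. How much of $X$ does the implosion remember? Which Hamiltonian $H$-varieties are implosions?

\subsection*{The Weyl group action}

The variety $Q$ has a symmetry which is not visible on $T^*(G/N)$, the Gelfand--Graev action of the Weyl group $W$ \cite{GR,GK}. Every implosion therefore carries an action of $H\rtimes W$. For the hyperk\"ahler form of this statement see Crooks and Mayrand \cite{CM}. We show that this action answers both questions.

Our Hamiltonian varieties are affine and have symplectic singularities, and $X_\impl$ denotes the normalization of the main part of the reduction above (Definition \ref{defn:impl}). An action is \emph{free in codimension one} if it is free outside a closed subset of codimension at least two. We call a Hamiltonian $(H\rtimes W)$-variety $\nu\colon Z\to\h$ \emph{reflective} if $H$ acts generically freely and, for every root $\alpha$, the general $H$-orbits in $\nu^{-1}(\ker\alpha)$ contain a fixed point of the reflection $s_\alpha$. Here is the main result (Theorems \ref{thm:main} and \ref{thm:group}).

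\begin{theorm}
Let $G$ be a connected complex reductive group in which no coroot is divisible by two. Then $X\mapsto X_\impl$ is an equivalence from the groupoid of Hamiltonian $G$-varieties which are free in codimension one to the groupoid of reflective Hamiltonian $(H\rtimes W)$-varieties.

If $G$ is semisimple and simply connected, the same holds for quasi-Hamiltonian varieties.
\end{theorm}

The condition on $G$ excludes only groups with a direct factor $\mathrm{SO}_{2n+1}$. The varieties may have any dimension and complexity, and they need not be conical.

Since the abelian side involves only $H$ and $W$, one can now move Hamiltonian varieties between groups which are not related by a homomorphism. For instance, a Hamiltonian $\mathrm{Sp}_{2n}$-variety as in the theorem gives a Hamiltonian $\mathrm{Spin}_{2n+1}$-variety with the same Poisson algebra of invariants (Corollary \ref{cor:transfer}). We do not treat actions with nontrivial generic stabilizer or the elliptic moment maps of \cite{Saf}.

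\subsection*{Symplectic explosion}

We call the inverse functor \emph{explosion}, borrowing a word which \cite{Saf} suggests for the dual implosion. A point of the explosion of $Z$ over a regular element $y\in\g$ is an $(H\rtimes W)$-equivariant map from the fiber $Q_y$ to $Z$ over $\h$. In other words, we take a $W$-Hilbert scheme of the dual implosion, and then its affinization.

Over the regular elements this rests on known ideas. These are the description of regular centralizers by Knop, Donagi--Gaitsgory and Ng\^o \cite{Kn,DG,Ngo}, the construction of the Gelfand--Graev action from it by Ginzburg and Kazhdan \cite{GK}, and the transverse Hilbert schemes studied by Bielawski and Foscolo \cite{Bi,BF}. Gannon's Kostant--Whittaker descent \cite{Ga2} is a related way to recover the regular part of a $G$-variety.

The main work is to pass from the regular part to the whole affine variety. One has to show that the explosion is of finite type, and that implosion neither creates nor contracts divisors. We get the first statement from the minimal model program. The second comes from a dimension estimate for Hamiltonian $\SL_2$-varieties (Proposition \ref{prop:rankone}).

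\subsection*{Structure of the paper}

Section \ref{sect:symplectic} collects the facts on symplectic singularities and reduction that we need; we claim no novelty for them. Section \ref{sect:rankone} proves the estimate for $\SL_2$. In Section \ref{sect:implosion} we construct implosion and explosion, show that they are mutually inverse, and then turn to transfer and to group-valued moment maps.

\section{Symplectic varieties}
\label{sect:symplectic}

We work over $\bC$. Varieties may be reducible, and normal varieties are assumed to have pure dimension. An open subset is \emph{big} if its complement has codimension at least two. We write $X_\sm$ for the smooth locus and $X^\aff=\Spec\cO(X)$. An action is \emph{free} if all stabilizers are trivial.

\subsection{Symplectic singularities}

\begin{defn}[\cite{Be}]
A \emph{symplectic variety} is a normal variety $X$ with a symplectic form $\omega$ on $X_\sm$ which extends to a regular form on a resolution of $X$.
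\end{defn}

Such a variety has trivial canonical class and canonical singularities, and $\cO(X)$ is a Poisson algebra. We write $\overline{X}$ for $X$ with the form $-\omega$.

We use two general results. By Kebekus \cite{Ke}, forms on the smooth locus of a klt variety can be pulled back along arbitrary morphisms of klt varieties. This pullback is functorial, and it is the usual one when the image meets the smooth locus. By Seidenberg \cite{Se1,Se2}, a derivation of a finitely generated $\bC$-algebra preserves the minimal primes. If the algebra is reduced, it also preserves the ideals of the components of the singular locus and extends to the normalization.

\begin{lm}
\label{lm:poles}
Let $f\colon Y'\to Y$ be a surjective morphism of smooth varieties such that every component of $Y'$ dominates a component of $Y$. A rational differential form on $Y$ is regular if its pullback is regular.
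\end{lm}
\begin{proof}
Let $E\subset Y$ be a prime divisor. Some component $E'$ of $f^{-1}(E)$ dominates $E$. Through a general point of $E'$ there is a germ of a submanifold on which $f$ has the form $(u,y)\mapsto(u^e,y)$, with $E$ given by the vanishing of the first coordinate. Under such a map a form with a pole along $E$ pulls back to a form with a pole.
\end{proof}

\begin{lm}
\label{lm:affinization}
Let $M$ be an affine symplectic variety and $\rho\colon U\to M$ a birational morphism from a smooth quasi-affine variety such that $\rho^*\omega$ is non-degenerate. Then $U^\aff$ is a symplectic variety, in particular of finite type, and $U$ is a big open subset of it.
\end{lm}
\begin{proof}
We may assume that $M$ is irreducible. By \cite[Corollary 1.4.3]{BCHM} there is a projective crepant birational morphism $\widetilde{M}\to M$ with $\widetilde{M}$ terminal and $\mathbf{Q}$-factorial. Every prime divisor of $U$ has discrepancy zero over $M$, so it is also a divisor on $\widetilde{M}$. Let $\Delta$ be the sum of the finitely many prime divisors of $\widetilde{M}$ which are not divisors on $U$. Then
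\[\cO(U)=\bigcup_{k\geq 0}H^0(\widetilde{M},k\Delta).\]
For small rational $\epsilon>0$ the pair $(\widetilde{M},\epsilon\Delta)$ is klt, and $K_{\widetilde{M}}+\epsilon\Delta\sim_{\mathbf{Q}}\epsilon\Delta$ is big over $M$. By \cite[Theorem 1.2]{BCHM} the algebra $\bigoplus_k H^0(\widetilde{M},k\Delta)$ is finitely generated. Hence so is its quotient $\cO(U)$.

Since $U$ is quasi-affine, it is open in the normal variety $U^\aff$. Suppose the complement contained a prime divisor. Then some rational function would have a pole along this divisor and no other poles, although it lies in $\cO(U)=\cO(U^\aff)$. So $U$ is big, and $\rho^*\omega$ extends to a symplectic form on the smooth locus. It is regular on a resolution because $\rho$ extends to a birational morphism $U^\aff\to M$.
\end{proof}

\subsection{Hamiltonian reduction}
\label{sect:reduction}

Let $K$ be a reductive group, possibly disconnected. A \emph{Hamiltonian $K$-variety} is an affine symplectic variety with a $K$-action preserving $\omega$ and an equivariant map $\mu$ to $\mathfrak{k}^*$ such that $d\mu(a)=\iota_a\omega$ for $a\in\mathfrak{k}$. Isomorphisms are required to preserve all of these data. At a smooth point $\mu$ is a submersion if and only if the stabilizer is finite.

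If a torus acts generically freely on a Hamiltonian variety, then it acts freely in codimension one. Indeed, only finitely many stabilizers occur, and their fixed loci in the smooth locus are symplectic submanifolds.

\begin{lm}
\label{lm:reduction}
Let $A$ be a Hamiltonian $K$-variety and $\delta\in\cO(A)^K$. Put $\Lambda^\circ=\mu^{-1}(0)\cap\{\delta\neq0\}$. Assume that $K$ acts freely on $\Lambda^\circ$ and that $\Lambda^\circ\cap A_\sm$ is dense in $\Lambda^\circ$. Let $\Lambda$ be the normalization of the closure of $\Lambda^\circ$. Then the reduced form on $(\Lambda^\circ\cap A_\sm)/K$ makes $M=\Lambda\git K$ a symplectic variety.
\end{lm}
\begin{proof}
The variety $M$ is the normalization of a union of components of the Poisson scheme $\mu^{-1}(0)\git K$. Applying Seidenberg's results to each argument of the bracket, as in \cite{Ka}, we see that $\cO(M)$ is a Poisson algebra. Generically its bivector is inverse to the reduced form $\omega_M$. So it suffices to show that $\omega_M$ is regular on a resolution $M'\to M$ (compare \cite[Lemma 2.47]{We}).

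The morphism $\Lambda\times_M M'\to M'$ is a good quotient by $K$. The union of the components of $\Lambda\times_M M'$ which dominate components of $\Lambda$ is closed and $K$-stable. Its image in $M'$ is therefore closed, and so is all of $M'$. Choose a resolution $\Lambda'$ of this union which maps to a resolution of $A$. The pullback of $\omega_M$ to $\Lambda'$ equals the pullback of $\omega_A$, so it is regular. Now apply Lemma \ref{lm:poles}.
\end{proof}

Let $G$ be connected reductive, and identify $\g^*$ with $\g$ by an invariant form. For a Levi subgroup $L$ let $\fl^\circ\subset\fl$ be the affine open set of elements acting invertibly on $\g/\fl$. The map $G\times^L\fl^\circ\to\g$ is \'etale. The \emph{cross-section} of a Hamiltonian $G$-variety $X$ is
\[X_L=X\times_\g\fl^\circ.\]
The map $G\times^LX_L\to X$ is \'etale, so $X_L$ is normal and an equivariant resolution of $X$ restricts to a resolution of $X_L$. By the cross-section theorem of Guillemin and Sternberg, $\omega$ restricts to a symplectic form on its smooth locus. Thus $X_L$ is a Hamiltonian $L$-variety. It is free in codimension one if $X$ is.

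\section{Hamiltonian \texorpdfstring{$\SL_2$}{SL2}-varieties}
\label{sect:rankone}

In this section $G=\SL_2$ and $X$ is an irreducible Hamiltonian $G$-variety of dimension $n$ which is free in codimension one. Put $c=\det\mu$ and $S=X\git G$.

\subsection{The zero fiber in the quotient}

\begin{lm}
\label{lm:zerofiber}
The image of $\mu^{-1}(0)$ in $S$ is empty or has dimension at most $n-5$.
\end{lm}
\begin{proof}
Let $X^\circ$ be the set of smooth points with trivial stabilizer and $\mu\neq0$. The moment map is a submersion at smooth points with trivial stabilizer. So $X^\circ$ contains a big $G$-stable open set, by which we replace it, and $c$ is a smooth function on $X^\circ$.

Suppose the lemma is false. The image of $\mu^{-1}(0)$ is closed and lies in $\{c=0\}$, while $\dim S\leq n-3$. Hence $\dim S=n-3$ and the image contains a prime divisor $b\subset S$. Some prime divisor of $X$ dominates $b$. It meets $X^\circ$, so $c$ vanishes on it to order one. Therefore $c$ is a uniformizer of $\cO_{S,b}$.

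Let $R$ be the completed strict henselization of $\cO_{S,b}$ and $F$ its fraction field. The base change $X_R$ is normal and affine, and $X^\circ_R$ is big in it. The special fiber of $X^\circ_R$ is nonempty and is cut out by $c$, so $X^\circ_R$ is smooth over $R$. In particular, every closed point of the special fiber lifts to a section.

Since $X$ is normal and $G$ is connected, $\bC(S)$ is algebraically closed in $\bC(X)$. So $X^\circ_F$ is geometrically irreducible of dimension three. The action on it is free, hence it is a $G$-torsor.

We claim that any two sections $x,x'\in X^\circ_R(R)$ differ by an element of $\SL_2(R)$. The matrices $\mu(x)$ and $\mu(x')$ have trace zero, determinant $c$ and nonzero reduction. Each has a cyclic vector, so they are conjugate under $\mathrm{GL}_2(R)$. Units of $R$ are squares, so they are conjugate under $\SL_2(R)$. We may thus assume that both equal the same matrix $m$. Then $x'=gx$, where $g\in\SL_2(F)$ commutes with $m$. Write $g=u+vm$ with $u,v\in F$. We get
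\[u^2+cv^2=\det g=1.\]
The valuation of $u^2$ is even and that of $cv^2$ is odd, so $u,v\in R$. This proves the claim.

It follows that the orbit map $G_R\to X^\circ_R$ of a section is an isomorphism on both fibers, and hence an isomorphism. So $X^\circ_R$ is affine. Being big in the normal affine scheme $X_R$, it equals $X_R$. But $\mu^{-1}(0)$ meets the special fiber of $X_R$ by the choice of $b$, a contradiction.
\end{proof}

\subsection{Unstable points}

Let $T\subset G$ be the diagonal torus and $\lambda\colon\bC^*\to T$ the coroot. Let $X^+$ be the closed set of points $x$ such that $c(x)=0$ and $\lim_{t\to0}\lambda(t)x$ exists. It is stable under a Borel subgroup, so $G\cdot X^+$ is closed.

\begin{lm}
\label{lm:rank}
Let $A\subset X^+$ be an irreducible subvariety which meets $X_\sm$. Then the generic rank of $\omega|_A$ is at most $n-5$.
\end{lm}
\begin{proof}
Let $A_0$ be the closure of the set of limits of points of $A$. On $A_0$ the moment map is diagonal and has determinant zero, so $A_0\subset X^T\cap\mu^{-1}(0)$. The morphism $X^T\to S$ is finite \cite{Lu}. By Lemma \ref{lm:zerofiber} we get $\dim A_0\leq n-5$.

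Choose a smooth dense open subset $A'\subset A\cap X_\sm$ whose limits lie in $(A_0)_\sm$. The action extends to a morphism $\mathbf{A}^1\times A'\to X$. Pull back $\omega$ along it using \cite{Ke}. The restriction of the pullback to $\{t\}\times A'$ is $\omega|_{A'}$ for $t\neq0$, and hence for $t=0$. By functoriality, $\omega|_{A'}$ is pulled back from $(A_0)_\sm$.
\end{proof}

\begin{prop}
\label{prop:rankone}
The subset $G\cdot X^+\subset X$ has codimension at least two. The subset $\mu^{-1}(0)\subset X$ has codimension at least three.
\end{prop}
\begin{proof}
We use the fact that $\omega$ has rank at least $n-4$ on a submanifold of $X_\sm$ of codimension at most two.

Suppose that $G\cdot A$ has codimension at most one for a component $A$ of $X^+$. Then $A$ meets $X_\sm$. It has codimension at most two because it is stable under a Borel subgroup. This contradicts Lemma \ref{lm:rank}.

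Now suppose that $\mu^{-1}(0)$ has a component $Y$ of codimension at most two. It is disjoint from $X^\circ$, so its codimension is exactly two. By Lemma \ref{lm:zerofiber} all components of the fibers of $Y\to S$ have dimension at least three.

If $Y$ lies in the singular locus, it is a component of that locus, and its ideal is preserved by all derivations. This ideal contains the functions $\mu(a)$, so it contains $\{f,\mu(a)\}$ for every $f\in\cO(X)$. Hence $G$ acts trivially on $Y$ and $Y\to S$ is injective, a contradiction.

So $Y$ meets $X_\sm$. The moment map is not a submersion along $Y$, so the orbits in $Y$ have dimension at most two. Each fiber of $Y\to S$ contains only one closed orbit, hence points with non-closed orbit are dense in $Y$. By the Hilbert--Mumford criterion, $Y=G\cdot A$ for a component $A$ of $Y\cap X^+$. Since $\mu$ vanishes on $Y$, the pullback of $\omega$ along $G\times A\to Y$ comes from $A$. Therefore $\omega|_A$ has generic rank at least $n-4$, again contradicting Lemma \ref{lm:rank}.
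\end{proof}

\begin{remark}
The proposition is false for $\mathrm{PGL}_2$. The variety $T^*(\mathrm{PGL}_2/T)$ is free in codimension one, but its moment map vanishes on the zero section, which has codimension two. This is one reason for the assumption on coroots below.
\end{remark}

\section{Symplectic implosion}
\label{sect:implosion}

From now on $G$ is a connected reductive group of rank $r$ in which no coroot is divisible by two in the cocharacter lattice. We put $\Gamma=H\rtimes W$ and $\fc=\h/W$, with quotient maps $\pi\colon\h\to\fc$ and $\chi\colon\g\to\fc$. The hyperplanes $\h_\alpha=\ker\alpha$ are called \emph{walls}. Let $\h^\rs$ be the complement of the walls and $\h'$ the set of points lying on at most one wall. Let $\g'$ be the set of regular elements of $\g$ lying over $\pi(\h')$. Both $\h'$ and $\g'$ are big.

If $\xi\in\h'$ lies on $\h_\alpha$, its centralizer is a Levi subgroup $L$ with roots $\pm\alpha$. By our assumption its derived group $L'$ is $\SL_2$.

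\subsection{Universal implosion}
\label{sect:universal}

Consider $T^*(G/N)=G\times^N\fb$ with the maps
\[\mu_Q[g,b]=\Ad_gb\in\g,\qquad\nu_Q[g,b]=b\bmod\mathfrak{n}\in\h.\]
The left action of $G$ has moment map $\mu_Q$. The action $h[g,b]=[gh^{-1},\Ad_hb]$ of $H$ has moment map $-\nu_Q$. The affinization $Q$ of $T^*(G/N)$ is of finite type \cite{GR} and is a symplectic variety \cite[Theorem 6.3]{Ga1}. Its formation commutes with flat base change on $\g$.

The variety $T^*(G/N)$ is an $H$-torsor over the Grothendieck--Springer resolution. The part of the resolution over the regular elements is $\g^\reg\times_\fc\h$, which is affine over $\g^\reg$. Hence $Q^\reg=\mu_Q^{-1}(\g^\reg)$ is an $H$-torsor over $\g^\reg\times_\fc\h$. It is big in $Q$, smooth over $\h$ and faithfully flat over $\g^\reg$. Over $\h^\rs$ we have
\begin{equation}
\label{eq:rs}
Q^\rs\cong G\times\h^\rs.
\end{equation}

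We recall the Gelfand--Graev action following \cite{GK}. Let $e\in\mathfrak{n}$ be a sum of simple root vectors and $\sigma\colon\fc\to e+\fb^-$ a Kostant section. Then $\sigma(\pi\xi)=\Ad_{n(\xi)}(e+\xi)$ for a unique morphism $n\colon\h\to N^-$. The section $\xi\mapsto[n(\xi),e+\xi]$ gives a trivialization
\[\fc\times_\g Q\cong H\times\h.\]
The centralizer $J\to\fc$ of $\sigma$ acts on this space through a homomorphism $J\to\pi_*H$. This homomorphism is an isomorphism onto $(\pi_*H)^W$, by \cite{DG}, \cite[Section 2.4]{Ngo} and our assumption on coroots.

In particular, $J$ commutes with the diagonal action of $W$ on $H\times\h$. That action therefore descends along the $J$-torsor $G\times\fc\to\g^\reg$ to $Q^\reg$, and it extends to $Q$. It preserves $\omega_Q$. Indeed, $w^*\omega_Q-\omega_Q$ is $G$-basic, so by \eqref{eq:rs} it is determined by its restriction to the above $W$-stable section. There the Liouville form is $(e,n^{-1}dn)$, which is closed.

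For a $\Gamma$-scheme $C$ over $\h$ we write $\Aut(C)$ for the group of $\Gamma$-equivariant automorphisms over $\h$. The construction gives the following.

\begin{lm}
\label{lm:fibers}
For $y\in\g'$ the scheme-theoretic fiber $Q_y$ of $\mu_Q$ is isomorphic to $H\times\pi^{-1}(\chi(y))$ as a $\Gamma$-scheme over $\h$. The homomorphism $G_y\to\Aut(Q_y)$ is bijective.
\end{lm}

We also need some information about the non-regular part of $Q$.

\begin{lm}
\label{lm:wall}
Let $\xi\in\h'$ lie on a wall and let $L$ be its centralizer. Then $\dim\mu_Q^{-1}(\xi)=r+1$, and the cross-section $Q_L$ admits an $L$-equivariant morphism to $L/L'$.
\end{lm}
\begin{proof}
A Borel subalgebra containing an element of $\fl^\circ$ contains a Cartan subalgebra of $\fl$. Hence $T^*(G/N)\times_\g\fl^\circ$ is a disjoint union of copies of $T^*(L/N_L)\times_\fl\fl^\circ$, indexed by the closed $L$-orbits in $G/B$. The same is then true for the affinizations.

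The projection $L/N_L\to L/L'$ gives the required morphism. The variety $T^*(L/N_L)^\aff$ is a finite quotient of $T^*\bC^2\times T^*Z(L)^0$. The zero fiber of the $\SL_2$-moment map on $T^*\bC^2$ is a union of two planes, which gives the dimension $2+(r-1)$.
\end{proof}

\subsection{Implosion}

Let $X$ be a Hamiltonian $G$-variety. Apply Lemma \ref{lm:reduction} to $X\times\overline{Q}$, taking for $\delta$ the discriminant of $\mu_Q$. By \eqref{eq:rs} we have $\Lambda^\circ\cong G\times X_H$, so the hypotheses hold.

\begin{defn}
\label{defn:impl}
The \emph{implosion} of $X$ is $X_\impl=\Lambda\git G$, where $\Lambda$ is the normalization of the closure of $X\times_\g Q^\rs$ in $X\times_\g Q$. It is a Hamiltonian $\Gamma$-variety with moment map $\nu$ induced by $\nu_Q$.
\end{defn}

Over $\h^\rs$ the implosion is the cross-section $X_H$.

\begin{defn}
A Hamiltonian $\Gamma$-variety $\nu\colon Z\to\h$ is \emph{reflective} if $H$ acts generically freely and $H\cdot Z^{s_\alpha}$ is dense in $\nu^{-1}(\h_\alpha)$ for every root $\alpha$.
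\end{defn}

We compare the two sides by means of the following notion.

\begin{defn}
A \emph{link} between a Hamiltonian $G$-variety $X$ and a Hamiltonian $\Gamma$-variety $Z$ consists of
\begin{itemize}
\item a big $G$-stable open subset $X'\subset X$ contained in $X_\sm\cap\mu^{-1}(\g')$,
\item a big $\Gamma$-stable open subset $Z'\subset Z_\sm$,
\item a $\Gamma$-equivariant $G$-torsor $p\colon P=X'\times_\g Q\to Z'$ over $\h$ such that
\[p^*\omega_Z=\omega_X-\omega_Q.\]
\end{itemize}
\end{defn}

Both $P\to X'$ and $P\to Z'$ are flat, and their fibers are, as sets, the orbits of $\Gamma$ and of $G$ respectively. So a link can be restricted to any big stable open subset of $X'$ or of $Z'$. By normality we have
\begin{equation}
\label{eq:functions}
\cO(X)=\cO(P)^\Gamma,\qquad\cO(Z)=\cO(P)^G.
\end{equation}

\begin{prop}
\label{prop:implosion}
If $X$ is free in codimension one, then $X_\impl$ is reflective and the quotient map $\Lambda\to X_\impl$ restricts to a link between $X$ and $X_\impl$.
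\end{prop}
\begin{proof}
Put $Z=X_\impl$ and $n=\dim X$. Choose a big $G$-stable open subset $X'\subset X_\sm$ on which $G$ acts freely. Then $\mu$ is smooth on $X'$, so we may also assume $\mu(X')\subset\g'$. The variety $P=X'\times_\g Q$ is smooth over $\h$. It is therefore a dense open subset of $\Lambda$, and its dimension is $n+r$.

\emph{Step 1. The part of $\Lambda\setminus P$ over $\h'$ has codimension at least two.}
We count dimensions in $X\times_\g Q$. Over $\g'$ the fibers of $\mu_Q$ have dimension $r$, so there the complement of $P$ has dimension at most $n-2+r$.

A non-regular element of $\g$ over $\pi(\h')$ is conjugate to some $\xi\in\h'$ on a wall. Apply Proposition \ref{prop:rankone} to the action of $L'$ on the components of $X_L$. It shows that the preimage of these elements in $X$ has dimension at most $n-3$. By Lemma \ref{lm:wall} their preimage in $X\times_\g Q$ has dimension at most $(n-3)+(r+1)$.

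\emph{Step 2. The set $P^s$ of points of $P$ whose $G$-orbit is closed in $\Lambda$ is open and big in $P$.}
Stabilizers on $P$ are trivial. By Luna's slice theorem, $P^s$ is open and is a $G$-torsor over an open subset $Z'\subset Z_\sm$. By \eqref{eq:rs} it contains all points of $P$ over $\h^\rs$.

Let $(x,q)\in P$ lie over a point $\xi$ of a wall. We have
\[\chi^{-1}(\pi\xi)=G\times^L(\xi+\cN_\fl),\]
where $\cN_\fl$ is the nilpotent cone of $\fl$. So we may assume $\mu(x)\in\xi+\cN_\fl$, and then the $G$-orbit of $(x,q)$ is closed if its $L$-orbit is closed in $X_L\times Q_L$.

If the $L$-orbit is not closed, then $(x,q)$ has a limit under a nontrivial cocharacter of $L$. This cocharacter lies in $L'$ because $Q_L$ maps equivariantly to $L/L'$. So $x\in L'\cdot X_L^+$. By Proposition \ref{prop:rankone} this $L$-stable set has codimension at least two in $X_L$. Hence its $G$-saturation has codimension at least two in $X$, which proves the claim.

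\emph{Step 3. The subset $Z'$ is big.}
The torus $H$ acts generically freely on $X_H$, and hence on $Z$. So it acts freely in codimension one, and $\nu$ is smooth on a big open subset. It follows that every prime divisor $D\subset Z$ meets $\nu^{-1}(\h')$. The divisor $D$ is generically Cartier and $\Lambda\to Z$ is surjective, so some prime divisor of $\Lambda$ dominates $D$. By Steps 1 and 2 that divisor meets $P^s$. Thus $D$ meets $Z'$.

The set $P^s$ is $\Gamma$-stable, so it is the preimage of a big open subset of $X'$. This gives the link. Finally, by Lemma \ref{lm:fibers} every $H$-orbit in $P^s$ over $\h_\alpha$ contains a fixed point of $s_\alpha$, so the same holds in $Z'$. Every component of $\nu^{-1}(\h_\alpha)$ is a divisor and hence meets $Z'$. So $Z$ is reflective.
\end{proof}

\begin{remark}
By \eqref{eq:functions} we have $\cO(X_\impl)=\cO(X'\cap\mu^{-1}(\fb))^N$. If $\mu$ is flat, then $\mu^{-1}(\fb)$ is Cohen--Macaulay and $X'\cap\mu^{-1}(\fb)$ is big in it. In this case $X_\impl$ is the affinization of the stack $[\mu^{-1}(\fb)/N]$, which is the implosion as defined in \cite{Saf}.
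\end{remark}

\subsection{Explosion}

Let $Z$ be a reflective Hamiltonian $\Gamma$-variety. Choose a big $\Gamma$-stable open subset $Z'\subset Z_\sm$ with the following properties.
\begin{enumerate}
\item The torus $H$ acts freely on $Z'$, and $\nu(Z')\subset\h'$.
\item For every root $\alpha$ the divisor $Z'\cap\nu^{-1}(\h_\alpha)$ is an $H$-torsor over a variety, and each of its orbits contains a fixed point of $s_\alpha$.
\end{enumerate}
Property (1) can be achieved because $H$ acts freely in codimension one. Property (2) holds on a dense open subset of each $\nu^{-1}(\h_\alpha)$, so it can be achieved by removing a further subset of codimension two. Note that $\nu$ is smooth on $Z'$.

Define a scheme $\mu\colon X'\to\g'$ by the following functor of points. For a scheme $T$ over $\g'$ put
\begin{equation}
\label{eq:functor}
X'(T)=\{\text{$\Gamma$-equivariant morphisms } T\times_\g Q\to Z' \text{ over }\h\}.
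\end{equation}
To see that it is representable, consider the regular part of the dual implosion,
\[V=(Z'\times_\h Q^\reg)/H\longrightarrow\g'\times_\fc\h.\]
This morphism is smooth and quasi-affine, and $X'(T)$ is the set of its $W$-equivariant sections over $T\times_\fc\h$. So $X'$ is the $W$-fixed locus in the Weil restriction of $V$ along the finite flat map $\g'\times_\fc\h\to\g'$. Weil restriction preserves smoothness, affineness and open embeddings \cite[Section 7.6]{BLR}. Fixed loci of finite groups in smooth schemes are smooth. Hence $X'$ is a quasi-affine $G$-variety which is smooth over $\g'$.

Put $P=X'\times_\g Q$ and let $p\colon P\to Z'$ be the evaluation map $p(\phi,q)=\phi(q)$. Over $\h^\rs$ the fibers $Q_y$ are free $\Gamma$-orbits, so
\begin{equation}
\label{eq:generic}
P^\rs\cong Z'\times_\h Q^\rs\cong G\times Z'^{\,\rs}.
\end{equation}
This open subset is dense because $P$ is smooth over $\h$.

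\begin{lm}
\label{lm:torsor}
The group $G$ acts freely on $X'$, and $p$ is a $G$-torsor.
\end{lm}
\begin{proof}
Fix $z\in Z'$ and put $\xi=\nu(z)$ and $C=H\times\pi^{-1}(\pi\xi)$. Let $\Phi_z$ be the set of $\Gamma$-equivariant morphisms $C\to Z'$ over $\h$ whose image contains $z$. We claim that $\Phi_z$ is a torsor for $\Aut(C)$.

An equivariant morphism $C\to Z'$ over $\h$ is the same as a $W_\xi$-equivariant section of $\nu$ over the connected component of $\pi^{-1}(\pi\xi)$ at $\xi$. If $\xi\in\h^\rs$, then $\Phi_z=Hz$ and $\Aut(C)=H$.

Suppose $\xi\in\h_\alpha$ and put $s=s_\alpha$. The component is the double point $\xi+\epsilon\alpha^\vee$, where $\epsilon^2=0$ and $s\epsilon=-\epsilon$. Hence
\[\Phi_z=\{(z_0,v)\mid z_0\in(Hz)^s,\ v\in T_{z_0}Z,\ sv=-v,\ d\nu(v)=\alpha^\vee\}.\]
The group $\Aut(C)=H^s\times\bC\alpha^\vee$ acts by
\[(h,a)(z_0,v)=(hz_0,\,h(v+a\cdot z_0)).\]
By (1) and (2), the set $(Hz)^s$ is an $H^s$-torsor. The space $T_{z_0}Z$ has an $s$-stable filtration with quotients $\h$, $\ker(d\nu)/\h$ and $\h$. By (2), $s$ acts trivially on the middle quotient. So the possible vectors $v$ form a torsor for the line $\bC\alpha^\vee\cdot z_0$. This proves the claim.

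The group $G$ is transitive on the regular elements $y$ with $\chi(y)=\pi\xi$. For a fixed $y$, the points of $p^{-1}(z)$ over $y$ correspond to elements of $\Phi_z$, since each of those sends exactly one point of $C\cong Q_y$ to $z$. By Lemma \ref{lm:fibers} we conclude that $G$ acts freely on $X'$ and simply transitively on $p^{-1}(z)$.

It remains to show that $p$ is smooth. The locus where it is not is the zero set of the determinant of $T_P/\g\to p^*T_{Z'}$. By \eqref{eq:generic} it lies over the walls. For each $\xi$ the map $P_\xi\to Z'_\xi$ of smooth varieties has all fibers of dimension $\dim G$, so it is generically smooth on every component. Since $P$ and $Z'$ are smooth over $\h$, the zero set has codimension at least two. Hence it is empty.
\end{proof}

\begin{prop}
\label{prop:explosion}
The \emph{explosion} $Z_\expl=(X')^\aff$ is a Hamiltonian $G$-variety which is free in codimension one, and $p$ is a link between $Z_\expl$ and $Z$. For any Hamiltonian $G$-variety $X_1$ with a link to $Z$ there is a unique isomorphism $X_1\cong Z_\expl$ compatible with the links.
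\end{prop}
\begin{proof}
The closed form $p^*\omega_Z+\omega_Q$ on $P$ is $\Gamma$-invariant. It is $H$-basic because the moment maps $\nu$ and $-\nu_Q$ cancel. So it descends to a $W$-invariant form on $P/H=X'\times_\fc\h$. By Lemma \ref{lm:poles} it descends further to a regular form $\omega_X$ on $X'$. This form is $G$-invariant. It satisfies $\iota_a\omega_X=d\mu(a)$ for $a\in\g$, since $p$ is $G$-invariant.

Let $u\in T_xX'$ lie in the kernel of $\omega_X$. Then $d\mu(u)=0$, so $(u,0)$ is tangent to $P$ at any point $(x,q)$ over $x$. It lies in the kernel of $\omega_X-\omega_Q=p^*\omega_Z$, so $u=a\cdot x$ for some $a\in\g$. Now $d\mu(a)=\iota_a\omega_X$ vanishes at $x$. Since $\mu$ is a submersion, $a=0$. Thus $\omega_X$ is symplectic.

Apply Lemma \ref{lm:reduction} to the action of $\Gamma$ on $Z\times Q$, again with $\delta$ the discriminant. We obtain an affine symplectic variety $M$. The equivariant map $P\to Z'\times_\h Q^\reg$ induces a morphism $\rho\colon X'\to M$. By \eqref{eq:generic} it is birational, and $\rho^*\omega_M=\omega_X$. Lemma \ref{lm:affinization} shows that $Z_\expl$ is a symplectic variety containing $X'$ as a big open subset. The action and the moment map extend to it. Together with Lemma \ref{lm:torsor} this proves the first assertion.

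Let $p_1\colon X_1'\times_\g Q\to Z_1'$ be another link. Shrinking $Z'$ replaces $X'$ by a big open subset, so we may assume $Z_1'=Z'$. By \eqref{eq:functor} there is a unique morphism $f\colon X_1'\to X'$ over $\g$ with $p\circ(f\times\mathrm{id})=p_1$, and it is $G$-equivariant. The base change of $f$ along the faithfully flat map $Q^\reg\to\g^\reg$ is a morphism of $G$-torsors over $Z'$. So $f$ is an isomorphism. It preserves the symplectic forms by the definition of a link, and it extends to the affinizations.
\end{proof}

\subsection{The equivalence}

\begin{thm}
\label{thm:main}
Implosion is an equivalence from the groupoid of Hamiltonian $G$-varieties which are free in codimension one to the groupoid of reflective Hamiltonian $\Gamma$-varieties. Its inverse is explosion. There is a natural isomorphism of Poisson varieties over $\fc$
\[X\git G\cong X_\impl\git\Gamma.\]
\end{thm}
\begin{proof}
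The functor is well defined by Proposition \ref{prop:implosion}. If $Z$ is reflective, then $Z_\expl$ is linked both to $Z$ and to $(Z_\expl)_\impl$. By \eqref{eq:functions} these two varieties are isomorphic, so the functor is essentially surjective.

An isomorphism $(X_1)_\impl\cong(X_2)_\impl$ gives links from $X_1$ and $X_2$ to the same reflective variety. By Proposition \ref{prop:explosion} it is induced by a unique isomorphism $X_1\cong X_2$. So the functor is fully faithful.

By \eqref{eq:functions} both quotients have coordinate ring $\cO(P)^{G\times\Gamma}$. The brackets agree on the cross-section $X_H$, to which Hamiltonian vector fields of invariant functions are tangent.
\end{proof}

\begin{example}
The variety $T^*G$ corresponds to $\overline{Q}$, and the Whittaker cotangent bundle $G\times\sigma(\fc)$ corresponds to $T^*H$. The theorem also applies to the product of $G$ with any Slodowy slice, and to $T^*Y$ for any smooth affine $G$-variety $Y$ which is free in codimension one.
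\end{example}

Now let $G_1$ and $G_2$ be two groups satisfying our assumption on coroots. Let $\varphi\colon H_1\to H_2$ be an isogeny of their maximal tori. Assume that for every reflection $s\in W_2$ there is a reflection $s'\in W_1$ with $s\varphi=\varphi s'$. This identifies $W_2$ with a subgroup of $W_1$.

\begin{cor}
\label{cor:transfer}
Let $X_1$ be a Hamiltonian $G_1$-variety which is free in codimension one. There is a Hamiltonian $G_2$-variety $X_2$, free in codimension one and unique up to isomorphism, such that
\[(X_2)_\impl\cong(X_1)_\impl/\ker\varphi.\]
If $W_1=W_2$, then $X_1\git G_1\cong X_2\git G_2$ as Poisson varieties.
\end{cor}
\begin{proof}
The finite quotient on the right is a symplectic variety \cite[Proposition 2.4]{Be}. It is a reflective Hamiltonian $(H_2\rtimes W_2)$-variety, since walls and reflections for $G_2$ are also walls and reflections for $G_1$. Apply Theorem \ref{thm:main}.
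\end{proof}

For example, one can take $G_1=\mathrm{Sp}_{2n}$ and its endoscopic group $G_2=\mathrm{SO}_{2n}$, with $\varphi$ the identity. One can also take $\mathrm{Sp}_{2n}$ and $\mathrm{Spin}_{2n+1}$ in either order, with $\varphi$ any $W$-equivariant isogeny.

\subsection{Group-valued implosion}

Assume that $G$ is semisimple and simply connected, and keep the invariant form on $\g$. A \emph{quasi-Hamiltonian $G$-variety} is a normal affine $G$-variety with a map $\mu$ to $G$ whose smooth locus is a quasi-Hamiltonian space in the sense of \cite{AMM}. We require the two-form to extend to a resolution. For $\Gamma$ this means a symplectic variety with an $H$-valued moment map.

We replace $\g,\fb,\h$ as targets of moment maps by $G,B,H$. So the walls are the subgroups $\ker\alpha\subset H$, we have $\fc=H/W$, and $Q=(G\times^NB)^\aff$ is the group-valued universal implosion \cite{DK,Saf}. There is one adjustment. We average the two-form of $Q$ over $W$, which changes it by the pullback of a closed two-form on $H$, as explained in the proof. All other definitions stay the same.

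\begin{thm}
\label{thm:group}
Group-valued implosion is an equivalence from the groupoid of quasi-Hamiltonian $G$-varieties which are free in codimension one to the groupoid of reflective quasi-Hamiltonian $\Gamma$-varieties.
\end{thm}
\begin{proof}
We first establish the analogues of the results of Sections \ref{sect:symplectic}, \ref{sect:rankone} and \ref{sect:universal}.

\emph{Section \ref{sect:symplectic}.} We use the following facts from \cite{AKM,ABM}.
\begin{itemize}
\item The non-degeneracy axiom is equivalent to $\ker\omega\cap\ker d\mu=0$.
\item The form $\omega$ determines a quasi-Poisson bivector $\Pi$, compatibly with fusion and reduction. The operator $\Pi\omega-\mathrm{id}$ is the composition of $d\mu$, a fixed $\g$-valued one-form on $G$ and the infinitesimal action.
\item The top degree part of $e^\omega\wedge\mu^*\psi$ vanishes nowhere, where $\psi$ is a fixed algebraic differential form on $G$.
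\end{itemize}
By the third fact, quasi-Hamiltonian varieties have trivial canonical class and canonical singularities. By the first two, a structure given on a dense open set is non-degenerate at every smooth point where $\omega$ and $\Pi$ are both regular.

The proofs of Lemmas \ref{lm:affinization} and \ref{lm:reduction} use only these properties and the fact that the bracket is a biderivation. So both lemmas hold, with the reduction carrying the residual quasi-Hamiltonian structure. Cross-sections are defined using the set $L^\circ$ of $l\in L$ such that $1-\Ad_l$ is invertible on $\g/\fl$. They are quasi-Hamiltonian because $[L^\circ/L]\to[G/G]$ is \'etale and preserves the $1$-shifted symplectic structures.

\emph{Section \ref{sect:rankone}.} Pull back $X_L$ along the isogeny $L'\times Z(L)^0\to L$. The resulting finite \'etale cover is a quasi-Hamiltonian $\SL_2$-variety, and the points over the wall have $\operatorname{tr}\mu=\pm2$. Restrict to the affine open set $\operatorname{tr}\mu\neq0$ and put $m=\mu-\mu^{-1}$.

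On this set $\omega$ is non-degenerate, and $m$ is the composition of $\mu$ with an equivariant \'etale map to $\mathfrak{sl}_2$. The forms $\iota_a\omega$ vanish on subvarieties of $m^{-1}(0)$. Along $m^{-1}(0)$, the derivations $\{m(a),-\}$ equal the generating vector fields up to a nonzero scalar. These are the only properties of the moment map used in Section \ref{sect:rankone}, and closedness of $\omega$ is not used there. So Proposition \ref{prop:rankone} holds with $m$ in place of $\mu$.

\emph{Section \ref{sect:universal}.} Let $t\in H$ and let $L$ be its centralizer, which is connected. As in Lemma \ref{lm:wall}, the restriction of $G\times^NB$ to $L^\circ$ is a disjoint union of copies of the restriction of $L\times^{N_L}B_L$. Choose an equivariant map $\ell\colon L\to\fl$ which sends $t$ to $0$ and is \'etale there. It sends $B_L$ to $\fb_L$, since these are the attracting sets of a regular cocharacter.

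We get a closed embedding of $L\times^{B_L}B_L$ into the pullback of $L\times^{B_L}\fb_L$ along $\ell$. Near $t$ both are smooth of the same dimension and proper over $L$, and they have the same fiber over $t$. So they agree over an invariant neighborhood of $t$. Thus, locally in the smooth topology on $G$, the scheme $Q$ is a disjoint union of additive universal implosions. It is therefore of finite type with canonical singularities, and Lemma \ref{lm:wall} holds. Its two-form extends to a resolution by \cite{Ke}.

We use the Steinberg section in place of the Kostant section. Over it $Q$ is an $H$-torsor on $H$, hence trivial, and we fix a trivialization. The homomorphism $J\to\pi_*H$ is $W$-invariant, as one checks over $H^\rs$. We obtain a $W$-action on $Q$ as before.

To prove Lemma \ref{lm:fibers} it remains to consider $y=tu$, where $t$ lies on exactly one wall and $u\in L'$ is a nontrivial unipotent element. Then $G_y=\ker\alpha\times\{1+v(u-1)\mid v\in\bC\}$, and $\ker\alpha=H^{s_\alpha}$. Over the double point, $u$ acts on its eigenline by $1+\epsilon$, so $1+v(u-1)$ acts by $1+v\epsilon$. Hence $G_y\to H^{s_\alpha}\times\bC\alpha^\vee$ is bijective.

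The form $w^*\omega_Q-\omega_Q$ is closed and $G$-basic. By \eqref{eq:rs} and the existence of a section of $\nu_Q$, it is pulled back from a closed regular form on $H$. Adding such a form preserves the quasi-Hamiltonian axioms. So we may replace $\omega_Q$ by its $W$-average.

\emph{Conclusion.} The proofs of Proposition \ref{prop:implosion}, Lemma \ref{lm:torsor}, Proposition \ref{prop:explosion} and of the equivalence in Theorem \ref{thm:main} now apply, with unipotent elements in place of nilpotent ones. Only the non-degeneracy of $\omega_X$ needs a different argument. Let $u\in\ker\omega_X\cap\ker d\mu$ at a point $x$. As before, $u=a\cdot x$ for some $a\in\g$. The equation $d\mu(u)=0$ gives $\Ad_{\mu(x)}a=a$. Since $\mu$ is a submersion, $\iota_a\omega_X=0$ gives $\Ad_{\mu(x)}a=-a$. Hence $u=0$.
\end{proof}

\end{document}
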